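\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}
\title[Coprime automorphisms with a polynomial identity]{A short proof of Moens' theorem on coprime automorphisms satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a finite group $G$ have a coprime automorphism $\f$ that fixes $m$ elements and satisfies a primitive polynomial identity of degree $d$. Moens proved that the soluble radical $R$ of $G$ has $(d,m)$-bounded index, and that its Fitting height $h(R)$ is bounded in terms of $d$ and the Fitting height of $C_G(\f)$. We give a short proof. The Hall--Higman type theorems are replaced by a rationality argument for characters, and the case analysis of root subgroups by a count of the elements of a finite ring. The resulting bounds $h(R) \leq 4d + h(C_R(\f))$ and $|G/R| \leq m^{9m^{2d+1}}$ improve on the original ones.
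\end{abstract}

\maketitle

\section{Introduction}

This note is about finite groups $G$ with an automorphism $\f$ that has an \emph{ordered identity} $f(x) = a_0 + a_1 x + \cdots + a_d x^d \in \Z[x]$, which means that
$$g^{a_0} \cdot \f(g)^{a_1} \cdots \f^d(g)^{a_d} = 1 \qquad \text{for all } g \in G.$$
We write $m := |C_G(\f)|$, and we ask what $d$ and $m$ say about $G$.

The classic case is $f(x) = -1 + x^d$, where the identity says that $|\f|$ divides $d$. Here Hartley \cite{har}, extending the Brauer--Fowler theorem \cite{bra-fow}, bounded the index of the soluble radical in terms of $d$ and $m$. For soluble $G$ of order prime to $|\f|$, Thompson \cite{tho} bounded the Fitting height of $G$ in terms of $d$ and the Fitting height of $C_G(\f)$. His bound was lowered by Kurzweil \cite{kur} and Turull \cite{tur}. More recently, Khukhro \cite{khu} bounded the Fitting height in terms of $d$ and $m$ without assuming coprimeness.

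Other polynomials were first considered for $m = 1$, by Moens \cite{moe0,moe1} and by Khukhro and Moens \cite{khu-moe}. The last of these papers bounds the Fitting height in terms of $d$ whenever $f(x)$ is \emph{primitive}, that is, $\gcd(a_0,\ldots,a_d) = 1$. Moens then treated arbitrary $m$ for automorphisms of coprime order.

\begin{theorem*}[Moens \cite{moe}]
Suppose that a coprime automorphism $\f$ of a finite group $G$ has $m$ fixed points and a primitive ordered identity of degree $d$. Then the index of the soluble radical of $G$ is bounded in terms of $d$ and $m$. Its Fitting height is bounded in terms of $d$ and the Fitting height $h_0$ of $C_G(\f)$.
\end{theorem*}

If $C_G(\f)$ is not soluble, we take $h_0$ to be the Fitting height of its soluble radical. The proof in \cite{moe} is the only earlier one that we know. For the Fitting height, it adapts \cite[Proposition 4.1]{khu-moe}, which rests on Hall--Higman type theorems \cite{ha-hi,shu,gro}. For the index, it evaluates the identity on explicit subgroups of each family of groups of Lie type, passes to auxiliary polynomials to handle products of simple groups, and ends with an induction on $m$. Our proof needs none of these steps. It gives smaller explicit bounds, and it applies unchanged to identities that are not ordered (Theorem \ref{t-main}).

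We keep the plan of \cite{khu-moe,moe}, which is to bound the order of $\f$ on suitable sections, but we obtain these bounds differently. In Section \ref{s-soluble}, the point is that a coprime automorphism has, up to a scalar, a \emph{rational} characteristic polynomial in every irreducible representation. Having few eigenvalues then forces it to have small order modulo scalars. In Sections \ref{s-simple} and \ref{s-semi-simple}, the point is that $\f$ has order at most $p^d$ on every invariant $p$-subgroup, and that the relevant prime $p$ divides the number of fixed points.

Apart from textbook material, we quote two results: Turull's bound (Theorem \ref{t-turull}) and the standard description of the coprime automorphisms of simple groups (Theorem \ref{t-lie}). Both are also used in \cite{moe}. They belong to the classic case, which the Main Theorem contains, and neither involves identities.

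\section{Definitions and examples}

All groups are finite, and $d$ is a positive integer. An automorphism $\f$ of $G$ is \emph{coprime} if $\gcd(|G|,|\f|) = 1$.

\begin{definition}[Cf. \cite{moe}]
A polynomial $f(x) \in \Z[x]$ is an \emph{identity} of $\f$ if it can be written as $b_0 x^{m_0} + \cdots + b_k x^{m_k}$, with $b_i \in \Z$ and $m_i \in \Z_{\geq 0}$, in such a way that $\f^{m_0}(g)^{b_0} \cdots \f^{m_k}(g)^{b_k} = 1$ for all $g \in G$.
\end{definition}

Ordered identities are the case $m_i = i$. Identities pass to invariant subgroups and to their quotients by invariant normal subgroups.

\begin{example}
Let $c$ be a primitive root modulo a prime $p$. Multiplication by $c$ is a coprime automorphism of $\Z/p\Z$ of order $p-1$, with the primitive identity $-c+x$. So the degree of an identity does not bound the order of the automorphism.
\end{example}

The identity will be used only through the following observation from \cite{khu-moe}.

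\begin{lemma} \label{l-linear}
Let $\f$ have a primitive identity $f(x)$ of degree at most $d$, and let $V$ be a $\f$-invariant section of $G$ that is an elementary abelian $p$-group. Then the minimal polynomial of $\f$ on the $\F_p$-space $V$ has degree at most $d$.
\end{lemma}

\begin{proof}
In additive notation, the identity reads $f(\f) = 0$ on $V$. Since $f(x)$ is primitive, it is non-zero modulo $p$.
\end{proof}

We also use these standard properties of a coprime automorphism $\psi$ of a group $G$; see \cite{gor}. Here $K$ is a $\psi$-invariant normal subgroup and $p$ is a prime.
\begin{enumerate}
\item[(C1)] $C_{G/K}(\psi) = C_G(\psi)K/K$. In particular, if $\psi$ is trivial on $K$ and on $G/K$, then $\psi = 1$.
\item[(C2)] If $\psi$ is trivial on $K$, then $[G,\psi]$ centralizes $K$.
\item[(C3)] Some Sylow $p$-subgroup of $G$ is $\psi$-invariant.
\item[(C4)] If $G$ is a $p$-group, then $\psi$ has the same order on $G$ as on the Frattini quotient of $G$.
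\end{enumerate}

\section{The soluble case} \label{s-soluble}

We write $F(G)$ for the Fitting subgroup and $h(G)$ for the Fitting height of a soluble group $G$. The number of prime factors of $n$, with multiplicity, is $k(n)$.

\begin{theorem}[Turull \cite{tur}] \label{t-turull}
If a soluble group $A$ acts on a soluble group $G$ and $\gcd(|A|,|G|) = 1$, then $h(G) \leq 2k(|A|) + h(C_G(A))$.
\end{theorem}

\begin{definition}
Put $N := \operatorname{lcm}(1,2,\ldots,2d)$.
\end{definition}

The number $k(N)$ counts the prime powers between $2$ and $2d$, so $k(N) \leq 2d-1$.

The next lemma takes the place of the Hall--Higman type results in \cite[Section 3]{khu-moe}, which lead to the same bound $2d$ on prime powers. Its proof uses the canonical extension of a character. This extension and its rationality are classical tools in the theory of the Glauberman correspondence; see \cite{gla} and \cite[Chapter 13]{isa}.

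\begin{lemma} \label{l-scalar}
Let $A = \langle a \rangle$ act on a group $Q$, with $\gcd(|A|,|Q|) = 1$, and let $\rho$ be an irreducible complex representation of the semidirect product $QA$. If $\rho(a)$ has at most $d$ distinct eigenvalues, then $\rho(a^N)$ is a scalar.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\rho$, let $\theta$ be an irreducible constituent of $\chi|_Q$, and let $B$ be the stabilizer of $\theta$ in $A$. As $B$ is cyclic, $\theta$ extends to $QB$, and the irreducible characters of $QB$ over $\theta$ are the products of one extension with the linear characters $\mu$ of $QB/Q \cong B$ \cite[11.22 and 6.17]{isa}. Multiplying an extension by $\mu$ multiplies its determinant by $\mu^{\theta(1)}$. Since $\theta(1)$ divides $|Q|$, it is prime to $|B|$. So exactly one extension $\hat\theta$ has a determinant that is trivial on $B$.

By the Clifford correspondence \cite[6.11]{isa}, $\chi$ is induced from some $\hat\theta\mu$. Extend $\mu$ to a linear character $\lambda$ of $QA/Q \cong A$. Replacing $\rho$ by $\lambda^{-1}\rho$ affects neither the hypothesis nor the conclusion, so we may assume that $\chi$ is induced from $\hat\theta$.

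Consider the Galois automorphisms of the field of $|QA|$-th roots of unity that fix the $|Q|$-th roots of unity. They fix $\theta$, hence $\hat\theta$ by its uniqueness, and hence $\chi$. By coprimeness, they induce every automorphism of the field of $|A|$-th roots of unity. Therefore $\chi$ is rational on $A$, and the characteristic polynomial of $\rho(a)$ has rational coefficients.

So, if $\rho(a)$ has an eigenvalue of order $n$, then all primitive $n$-th roots of unity are eigenvalues, and there are at most $d$ of them. For every prime power $r^j > 1$ dividing $n$, their number is at least $r^{j-1}(r-1) \geq r^j/2$. Thus $r^j \leq 2d$. It follows that $n$ divides $N$, and so $\rho(a^N) = 1$.
\end{proof}

\begin{proposition} \label{p-soluble}
Let $\f$ be a coprime automorphism of a soluble group $G$, with a primitive identity of degree at most $d$. Then $\f^N$ is trivial on $G/F(G)$, and $h(G) \leq 4d + h(C_G(\f))$.
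\end{proposition}

\begin{proof}
Put $A := \langle \f \rangle$ and $\psi := \f^N$. Take a maximal chain of $\f$-invariant normal subgroups of $G$, and let $V$ be one of its factors. Then $V$ is an irreducible $\F_p[GA]$-module for some prime $p$ dividing $|G|$. Put $\bar G := G/C_G(V)$ and $Q := F(\bar G)$. The fixed points of $O_p(\bar G)$ on $V$ form a non-zero submodule, so $O_p(\bar G) = 1$. Hence $p$ does not divide $|QA|$.

The Brauer character of $QA$ on $V$ is therefore the character of a complex representation $\rho$ \cite[15.13]{isa}, in which the eigenvalues of each element are the lifts of its eigenvalues on $V$. So $\rho$ is faithful on $Q$ and, by Lemma \ref{l-linear}, $\rho(\f)$ has at most $d$ distinct eigenvalues. By Lemma \ref{l-scalar}, $\psi$ is a scalar in every irreducible summand of $\rho$. Thus $\psi$ is trivial on $Q$. The Fitting subgroup of a soluble group contains its centralizer, so (C2) gives $[\bar G,\psi] \leq Q$. By (C1), $\psi$ is trivial on $\bar G$.

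We have shown that the normal subgroup $[G,\psi]$ centralizes every factor of the chain. It is therefore nilpotent and lies in $F(G)$, which is the first claim. Now apply Theorem \ref{t-turull} to the group induced by $A$ on $G/F(G)$, whose order divides $N$. Together with (C1), this gives
\[ h(G) \leq 1 + 2(2d-1) + h(C_G(\f)). \qedhere \]
\end{proof}

\section{The simple case} \label{s-simple}

From the classification we need only the following well-known facts \cite{gls}. They are recorded in this form in \cite[Section 2]{ags}; see the paragraph before Lemma 2.2 there and the beginning of its proof.

\begin{theorem} \label{t-lie}
Let $\alpha$ be a coprime automorphism of order $e > 1$ of a non-abelian simple group $H$. Then $H = L(q^e)$ is a group of Lie type, where $q$ is a power of a prime $p$, and $\alpha$ is conjugate to a field automorphism. For each divisor $j$ of $e$, the centralizer $C_H(\alpha^j)$ is a group $L(q^j)$ of the same type. Its Sylow $p$-subgroups have order $q^{\nu j}$, where $\nu \geq 1$ depends only on the type. Moreover, $|H| \leq q^{3\nu e}$.
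\end{theorem}

\begin{lemma} \label{l-simple}
Let $\alpha$ be a coprime automorphism of order $e \geq 1$ of a non-abelian simple group $H$. Then $|H| \leq |C_H(\alpha)|^{3e}$. Moreover, there are a prime $p$ dividing $|C_H(\alpha)|$ and an $\alpha$-invariant Sylow $p$-subgroup $U$ of $H$ on which $\alpha$ has order $e$.
\end{lemma}

\begin{proof}
For $e = 1$, any non-trivial Sylow subgroup will do. For $e > 1$, take $p$, $q$ and $\nu$ from Theorem \ref{t-lie}, and take $U$ from (C3). Since $q^{\nu}$ divides $|C_H(\alpha)|$, so does $p$, and $|H| \leq |C_H(\alpha)|^{3e}$. If $\alpha$ has order $j$ on $U$, then $j$ divides $e$ and $U \leq C_H(\alpha^j)$. Hence $q^{\nu e} \leq q^{\nu j}$ and $j = e$.
\end{proof}

\section{The ``semi-simple'' case} \label{s-semi-simple}

One count will bound both the order of a field automorphism and the length of an orbit of simple factors.

\begin{lemma} \label{l-count}
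Let $\f$ be a coprime automorphism of $G$, with a primitive identity of degree at most $d$. Then $\f$ has order at most $p^d$ on every $\f$-invariant $p$-subgroup $P$.
\end{lemma}

\begin{proof}
Let $\bar\f$ be the map induced on the Frattini quotient of $P$. All powers of $\bar\f$ lie in the ring $\F_p[\bar\f]$, which has at most $p^d$ elements by Lemma \ref{l-linear}. Now use (C4).
\end{proof}

\begin{proposition} \label{p-index}
Let $\f$ be a coprime automorphism of $G$, with at most $m$ fixed points and with a primitive identity of degree at most $d$. Then the soluble radical $R$ of $G$ satisfies $|G/R| \leq m^{9m^{2d+1}}$.
\end{proposition}

\begin{proof}
By (C1), we may assume that $R = 1$. Then the socle $S$ of $G$ is a direct product of non-abelian simple groups, and $C_G(S) = 1$. Collecting the simple factors into orbits under $\f$, we write $S = T_1 \times \cdots \times T_l$. Let
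$$T = H \times \f(H) \times \cdots \times \f^{n-1}(H)$$
be one of the $T_i$, with $H$ simple. Let $\alpha$ be the restriction of $\f^n$ to $H$, and put $e := |\alpha|$. The fixed points of $\f$ in $T$ are the products $g \cdot \f(g) \cdots \f^{n-1}(g)$ with $g \in C_H(\alpha)$. So $|C_H(\alpha)| = |C_T(\f)| \leq m$.

Choose $p$ and $U$ as in Lemma \ref{l-simple}, and note that $p \leq m$. The $p$-group
$$P := U \times \f(U) \times \cdots \times \f^{n-1}(U)$$
is $\f$-invariant. If $\f^j$ is trivial on $P$, then it normalizes $H$, so that $n$ divides $j$; and then $\alpha^{j/n}$ is trivial on $U$, so that $ne$ divides $j$. Lemma \ref{l-count} therefore gives $ne \leq p^d \leq m^d$. By Lemma \ref{l-simple},
$$|T| = |H|^n \leq |C_H(\alpha)|^{3ne} \leq |C_T(\f)|^{3m^d}.$$
Multiplying over the orbits, we get $|S| \leq |C_S(\f)|^{3m^d} \leq m^{3m^d}$.

Finally, $G$ embeds in $\operatorname{Aut}(S)$, and $S$ is generated by at most $\log_2|S| \leq 3m^{d+1}$ elements. An automorphism is determined by the images of these generators, so $|G| \leq |S|^{3m^{d+1}} \leq m^{9m^{2d+1}}$.
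\end{proof}

\section{Proof of the main theorem}

The two propositions combine to give an explicit statement.

\begin{theorem} \label{t-main}
Let $\f$ be a coprime automorphism of a finite group $G$, with $m$ fixed points and with a primitive identity, ordered or not, of degree at most $d$. Then the soluble radical $R$ of $G$ satisfies
$$h(R) \leq 4d + h(C_R(\f)) \leq 4d + h_0 \qquad \text{and} \qquad |G/R| \leq m^{9m^{2d+1}}.$$
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{p-soluble}, applied to $R$. The second holds because $C_R(\f)$ is a soluble normal subgroup of $C_G(\f)$. The third is Proposition \ref{p-index}.
\end{proof}

Only the trivial group has a primitive ordered identity of degree $0$, so the Main Theorem follows.

\begin{remark}
Theorem \ref{t-main} also contains both explicit theorems of \cite[Section 6]{moe}. The bound there on the Fitting height is $8d + h_0 + 2$. The bound there on the index is $1$ for $m = 1$, as is ours. For $m \geq 2$, it is at least $(m^{1000md^2})!$, whereas
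$$m^{9m^{2d+1}} \leq 2^{m^{2d+6}} < (m^{1000md^2})!.$$
For identities that are not ordered, we can moreover use $\deg f(x)$ where \cite{moe} uses $\max\{m_0,\ldots,m_k\}$.
\end{remark}

\begin{remark}
Along the way, \cite{moe} shows that a coprime automorphism of a non-abelian simple group has order at most $d$. Our argument gives only $m^d$ at that point. The sharper estimate is what the analysis of root subgroups achieves, and the Main Theorem does not need it.
\end{remark}

As Moens observed, the theorem fails without primitivity.

\begin{example}[Cf. \cite{moe}]
Let $H$ be a non-abelian simple group and let $n$ be prime to $|H|$. The cyclic shift of $H^n$ is a coprime automorphism with $|H|$ fixed points and with the constant identity $|H|$. Yet the soluble radical of $H^n$ is trivial, however large $n$ is.
\end{example}

\end{document}
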